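\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Sp}{\mathbb{S}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[The Frank--Lieb inequality without compactness]{The Frank--Lieb Inequality on the Heisenberg Group without Compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp Hardy--Littlewood--Sobolev inequality on
$\mathbb{H}^{m}$, with all cases of equality. It needs no existence theorem
for maximizers, critical or subcritical. The sharp constant and the extremals
both come from averaging over finitely many explicit perturbations that
preserve the $L^{p}$ norm.
\end{abstract}
\maketitle

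\section{Introduction}

The best constant in the conformally invariant Folland--Stein inequality, and
the functions that attain it, were found by Frank and Lieb \cite{FL1}. To
state their theorem, let $m\geq1$ and let
$\mathbb{H}^{m}=\mathbb{C}^{m}\times\mathbb{R}$ carry the product
\[
(z,t)(z',t')=(z+z',\,t+t'+2\im z\cdot\overline{z'})
\]
and the Lebesgue measure $du$. For $u=(z,t)$ and $\delta>0$ put
$\delta u=(\delta z,\delta^{2}t)$ and $|u|=(|z|^{4}+t^{2})^{1/4}$. We fix
\[
Q=2m+2,\qquad 0<\lambda<Q,\qquad p=\frac{2Q}{2Q-\lambda},\qquad
E=\frac{m!\,\Gamma((Q-\lambda)/2)}{\Gamma^{2}((2Q-\lambda)/4)}.
\]

\begin{theorem}\label{heis}
All $f,g\in L^{p}(\mathbb{H}^{m})$ satisfy
\[
\left|\iint\frac{\overline{f(u)}g(v)}{|u^{-1}v|^{\lambda}}\,du\,dv\right|
\leq\left(\frac{\pi^{m+1}}{2^{m-1}m!}\right)^{\lambda/Q}E\,\|f\|_{p}\|g\|_{p}.
\]
Nonzero $f$ and $g$ give equality exactly when, for some $\delta>0$ and
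$a\in\mathbb{H}^{m}$, both are constant multiples of $H(\delta(a^{-1}u))$,
where
\[
H(z,t)=\left((1+|z|^{2})^{2}+t^{2}\right)^{-(2Q-\lambda)/4}.
\]
\end{theorem}

The Cayley transform carries this problem to the unit sphere
$\Sp=\Sp^{2m+1}\subset\mathbb{C}^{m+1}$ with its surface measure
$\sigma$.\footnote{The constants in the two theorems differ by the factor
$2^{m\lambda/Q}$, as in \cite{FL1}; we check this in Section 4. The arXiv text
of \cite{HW} prints the constant of the sphere in both statements.}

\begin{theorem}\label{sph}
All $f,g\in L^{p}(\Sp,\sigma)$ satisfy
\[
\left|\iint\frac{\overline{f(\xi)}g(\eta)}{|1-\xi\cdot\overline{\eta}|^{\lambda/2}}
\,d\sigma(\xi)\,d\sigma(\eta)\right|
\leq\left(\frac{2\pi^{m+1}}{m!}\right)^{\lambda/Q}E\,\|f\|_{p}\|g\|_{p}.
\]
Nonzero $f$ and $g$ give equality exactly when, for some
$\zeta\in\mathbb{C}^{m+1}$ with $|\zeta|<1$, both are constant multiples of
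$|1-\xi\cdot\overline{\zeta}|^{-(2Q-\lambda)/2}$.
\end{theorem}

The earlier proofs known to us all begin by producing a maximizer. Frank and
Lieb do so with a multiplier theorem, a refined Sobolev inequality and the
Brezis--Lieb lemma. Following Hersch \cite{H} and Chang--Yang \cite{CY}, they
then move its center of mass to the origin and test the second variation with
the coordinate functions. An eigenvalue inequality, proved with Jacobi
polynomials, shows that the maximizer is constant. Hang and Wang \cite{HW}
quote that inequality and apply it to maximizers of subcritical problems,
which exist by compactness. A study of their Euler--Lagrange system and a
passage to the limit give the sharp constant, though not the cases of
equality. Yan \cite{Y}, building on Case \cite{C}, obtains existence from
concentration compactness and an improved Sobolev inequality, and replaces the
Jacobi polynomial computation by a commutator identity for intertwining
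operators.

We keep Frank and Lieb's centering and their test directions, and show that
the existence step can be dropped. Suppose that $f\geq0$ and that $f^{p}$ has
center of mass zero. If $x$ is a real coordinate function, then
\[
f\,(1\pm\varepsilon x)^{1/p}
\]
has exactly the same $L^{p}$ norm as $f$. Inserting these functions in the
double integral and averaging multiplies the kernel by an explicit smooth
function \emph{which does not depend on $f$}. The error in its Taylor
expansion is therefore uniform in $f$, and almost maximizers serve as well as
maximizers. The resulting estimate, Proposition \ref{main}, gives the constant
and the extremals together. We also derive the eigenvalue inequality directly
from the binomial series and Gauss's sum. The proof thus uses no compact
embedding, weak convergence, Euler--Lagrange equation or Jacobi polynomial, and
it quotes only classical facts.

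Section 2 introduces the centering and the averaging, and illustrates them on
the Jerison--Lee inequality. Section 3 proves what we need about the kernel.
Theorems \ref{heis} and \ref{sph} are proved in Section 4, and Section 5
contains some comments on the method.

\section{The Jerison--Lee case}

From now on $n=m+1$. Integrals and norms on $\Sp$ refer to the probability
measure $\mu=\sigma/\sigma(\Sp)$, and $C$ denotes positive constants depending
only on $m$ and $\lambda$.

For $\zeta\in\mathbb{C}^{n}$ with $|\zeta|<1$, put $s=\sqrt{1-|\zeta|^{2}}$ and
\[
\Phi_{\zeta}(\xi)=\frac{\zeta-s\xi-(1+s)^{-1}(\xi\cdot\overline{\zeta})\,\zeta}
{1-\xi\cdot\overline{\zeta}},\qquad
\phi_{\zeta}(\xi)=\frac{1-|\zeta|^{2}}{|1-\xi\cdot\overline{\zeta}|^{2}}.
\]
The maps $\Phi_{\zeta}$ are the standard automorphisms of the ball
\cite[\S\S2.2, 3.3]{R}. Each restricts to an involution of $\Sp$ with Jacobian
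$\phi_{\zeta}^{n}$, and
\begin{equation}\label{cov}
\bigl|1-\Phi_{\zeta}(\xi)\cdot\overline{\Phi_{\zeta}(\eta)}\bigr|^{2}
=\phi_{\zeta}(\xi)\,\phi_{\zeta}(\eta)\,|1-\xi\cdot\overline{\eta}|^{2}.
\end{equation}
Call a probability density $\omega$ on $\Sp$ \emph{centered} if
$\int\xi\,\omega(\xi)\,d\mu=0$. The following is Hersch's lemma \cite{H}; see
also \cite[Appendix B]{FL1}.

\begin{lemma}\label{center}
For every probability density $\omega$ there is $\zeta$ with $|\zeta|<1$ such
that $\phi_{\zeta}^{n}\,\omega\circ\Phi_{\zeta}$ is centered.
\end{lemma}

\begin{proof}
The center of mass of this density is
$F(\zeta)=\int\Phi_{\zeta}\,\omega\,d\mu$. If $|\zeta|=1$, the formula for
$\Phi_{\zeta}(\xi)$ still makes sense for $\xi\neq\zeta$, and its value is
$\zeta$. By dominated convergence, $F$ is continuous on the closed ball and is
the identity on $\Sp$. If it had no zero, $F/|F|$ would retract the ball onto
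$\Sp$, contrary to Brouwer's theorem.
\end{proof}

Let $x$ range over the $4n$ functions $\pm\re\xi_{i}$, $\pm\im\xi_{i}$, and
write $\Av$ for the average over these choices. Expressions that are odd in
$x$ have average zero, and
\begin{equation}\label{av}
\Av x(\xi)x(\eta)=\frac{\re\xi\cdot\overline{\eta}}{2n},\qquad
\Av x(\xi)^{2}=\frac{1}{2n}.
\end{equation}
If $\omega$ is centered and $0<\varepsilon\leq1/2$, each
$(1+\varepsilon x)\omega$ is again a probability density.

The rest of this section is an illustration and is not used later. The dual
form of the case $\lambda=Q-2$ is the inequality of Jerison and Lee \cite{JL2}:
for smooth real $u$ and $q=2n/m$,
\begin{equation}\label{JL}
\mathcal{E}(u):=\int\Bigl(|\nabla_{b}u|^{2}+\frac{m^{2}}{4}u^{2}\Bigr)d\mu
\geq\frac{m^{2}}{4}\|u\|_{q}^{2}.
\end{equation}
Here $\nabla_{b}u$ is one half of the projection of the round gradient onto
the complex tangent space, so that $\Av|\nabla_{b}x|^{2}=m/(4n)$. We use two
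standard facts (see \cite{FS,JL1}). The energy $\mathcal{E}$ is invariant under
$u\mapsto\phi_{\zeta}^{n/q}\,u\circ\Phi_{\zeta}$. Also
$\|u-\int u\,d\mu\|_{q}\leq C\|\nabla_{b}u\|_{2}$, by the Folland--Stein
embedding and the spectral gap of the sublaplacian.

Let $S=\inf\{\mathcal{E}(u):\|u\|_{q}=1\}$ and
$\chi=(1+\varepsilon x)^{1/q}$. By Taylor's formula,
\[
\Av\chi^{2}=1-\frac{\varepsilon^{2}}{2n^{2}q}+O(\varepsilon^{4}),\qquad
\Av|\nabla_{b}\chi|^{2}=\frac{\varepsilon^{2}}{2n^{2}q}\cdot\frac{m^{2}}{4}
+O(\varepsilon^{4})
\]
in $C^{1}(\Sp)$. If $|u|^{q}$ is a centered probability density, then
$\|\chi u\|_{q}=1$. Since $|\nabla_{b}(\chi u)|^{2}=\chi^{2}|\nabla_{b}u|^{2}
+u\langle\nabla_{b}u,\nabla_{b}\chi^{2}\rangle+u^{2}|\nabla_{b}\chi|^{2}$, we get
\[
S\leq\Av\mathcal{E}(\chi u)\leq(1+C\varepsilon^{4})\,\mathcal{E}(u)
-\frac{\varepsilon^{2}}{2n^{2}q}\|\nabla_{b}u\|_{2}^{2}.
\]
By Lemma \ref{center}, this applies to a suitable minimizing sequence $u_{i}$.
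Hence $\limsup\|\nabla_{b}u_{i}\|_{2}^{2}\leq C\varepsilon^{2}$ for every small
$\varepsilon$, that is, $\|\nabla_{b}u_{i}\|_{2}\to0$. It follows that
$|\int u_{i}\,d\mu|\to1$, so $S\geq m^{2}/4$. This is \eqref{JL}.

\section{Preliminaries on the kernel}

Put $\alpha=\lambda/4$, so that
\[
0<\alpha<\frac{n}{2},\qquad\frac{1}{p}=\frac{n-\alpha}{n},\qquad
E=\frac{\Gamma(n)\Gamma(n-2\alpha)}{\Gamma^{2}(n-\alpha)}.
\]
We write $w=\xi\cdot\overline{\eta}$, $K(\xi,\eta)=|1-w|^{-2\alpha}$ and
\[
B(f,g)=\iint\overline{f(\xi)}\,g(\eta)\,K(\xi,\eta)\,d\mu(\xi)\,d\mu(\eta).
\]
We first need the inequality with some finite constant. This is due to Folland
and Stein \cite{FS}. For completeness we give a layer cake proof, in the spirit
of \cite[\S4.3]{LL}.

\begin{lemma}\label{finite}
The number $\Lambda=\sup\{B(f,f):f\geq0,\ \|f\|_{p}=1\}$ is finite, and $B$ is
a bounded Hermitian form on $L^{p}(\Sp)$.
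\end{lemma}

\begin{proof}
For fixed $\xi$ we have $\mu\{\eta:|1-w|<\delta\}\leq C\delta^{n}$
\cite[Proposition 5.1.4]{R}. So for measurable $\Omega\subset\Sp$,
\[
\int_{\Omega}K\,d\mu(\eta)\leq\int_{0}^{\infty}
\min\{\mu(\Omega),C\tau^{-n/(2\alpha)}\}\,d\tau\leq C\mu(\Omega)^{2/p-1}.
\]
Let $f\geq0$ and $\|f\|_{p}=1$. Since $\mu\{f>\tau\}\leq\tau^{-p}$,
\[
\int_{\{f\leq s\}}Kf\,d\mu(\eta)
\leq\int_{0}^{s}\int_{\{f>\tau\}}K\,d\mu(\eta)\,d\tau
\leq C\int_{0}^{s}\tau^{p-2}\,d\tau\leq Cs^{p-1}.
\]
By symmetry, $B(f,f)$ is at most twice the integral over
$\{f(\eta)\leq f(\xi)\}$. Taking $s=f(\xi)$ gives
$B(f,f)\leq C\int f^{p}d\mu=C$. Finally, for complex $f,g$ of norm one,
$|B(f,g)|\leq B(|f|+|g|,|f|+|g|)\leq4\Lambda$.
\end{proof}

Let $\mathcal{H}_{j,k}$ be the space of spherical harmonics of bidegree
$(j,k)$. These spaces are mutually orthogonal and irreducible under $U(n)$.
They span the polynomial functions on $\Sp$, which are dense in $C(\Sp)$ and in
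$L^{p}(\Sp)$ \cite[Chapter 12]{R}. With $(a)_{l}=a(a+1)\cdots(a+l-1)$, we have
for multi-indices $\beta,\gamma$ \cite[\S1.4]{R}
\begin{equation}\label{mono}
\int\eta^{\beta}\,\overline{\eta}^{\gamma}\,d\mu(\eta)
=\delta_{\beta\gamma}\,\frac{\beta!}{(n)_{|\beta|}}.
\end{equation}
We also use Gauss's sum \cite[Theorem 2.2.2]{AAR}: for real $a,b$ and
$c>\max\{0,a+b\}$,
\begin{equation}\label{gauss}
\sum_{l\geq0}\frac{(a)_{l}(b)_{l}}{l!\,(c)_{l}}
=\frac{\Gamma(c)\Gamma(c-a-b)}{\Gamma(c-a)\Gamma(c-b)},
\end{equation}
and the series converges absolutely. The next lemma treats the kernels $K$ and
$(1-w)K$ together.

\begin{lemma}\label{eig}
Let $a=\alpha$ or $a=\alpha-1$. The integral operator with kernel
$(1-w)^{-a}(1-\overline{w})^{-\alpha}$ acts on $\mathcal{H}_{j,k}$ as
multiplication by
\[
E_{j,k}(a)=\frac{\Gamma(n)\,\Gamma(n-a-\alpha)\,(a)_{j}\,(\alpha)_{k}}
{\Gamma(n+k-a)\,\Gamma(n+j-\alpha)}.
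\]
\end{lemma}

\begin{proof}
The operator commutes with $U(n)$, so by irreducibility it suffices to apply
it to $Y(\eta)=\eta_{1}^{j}\,\overline{\eta}_{2}^{k}$. For $0<\rho<1$ the
binomial series gives the uniformly convergent expansion
\[
(1-\rho w)^{-a}(1-\rho\overline{w})^{-\alpha}
=\sum_{\beta,\gamma}\frac{(a)_{|\beta|}(\alpha)_{|\gamma|}}{\beta!\,\gamma!}
\,\rho^{|\beta|+|\gamma|}\,\xi^{\beta}\,\overline{\xi}^{\gamma}\,
\overline{\eta}^{\beta}\eta^{\gamma}.
\]
By \eqref{mono}, $\int\overline{\eta}^{\beta}\eta^{\gamma}Y\,d\mu$ vanishes
unless $\beta=\nu+je_{1}$ and $\gamma=\nu+ke_{2}$ for a multi-index $\nu$. In
that case it equals
\[
\frac{(\nu+je_{1}+ke_{2})!}{(n)_{j+k+|\nu|}}
=\frac{\beta!\,\gamma!}{\nu!\,(n)_{j+k+|\nu|}},
\]
and $\xi^{\beta}\overline{\xi}^{\gamma}=|\xi^{\nu}|^{2}Y(\xi)$. Since
$\sum_{|\nu|=l}|\xi^{\nu}|^{2}/\nu!=1/l!$ on $\Sp$, we obtain
\[
\int\frac{Y(\eta)\,d\mu(\eta)}{(1-\rho w)^{a}(1-\rho\overline{w})^{\alpha}}
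=Y(\xi)\,\frac{(a)_{j}(\alpha)_{k}}{(n)_{j+k}}
\sum_{l\geq0}\frac{(a+j)_{l}(\alpha+k)_{l}}{l!\,(n+j+k)_{l}}\,\rho^{j+k+2l}.
\]
The integrand is dominated by $CK$, because $|1-w|\leq2|1-\rho w|\leq4$. Let
$\rho\to1$ and apply \eqref{gauss}.
\end{proof}

\begin{proposition}\label{gap}
We have $B(1,1)=E$, and $B(f,f)>0$ for every nonzero $f\in L^{p}(\Sp)$. For
real $f\in L^{p}(\Sp)$ the quantity
\[
D(f)=\iint f(\xi)f(\eta)\,\bigl((n-\alpha)\re w-\alpha\bigr)K\,d\mu(\xi)\,d\mu(\eta)
\]
satisfies
\begin{equation}\label{D}
D(f)\geq\frac{n-2\alpha}{n+1}\left(B(f,f)-E\Bigl(\int f\,d\mu\Bigr)^{2}\right).
\end{equation}
\end{proposition}

\begin{proof}
The eigenvalues $E_{j,k}=E_{j,k}(\alpha)$ of $K$ are positive, and
$E_{0,0}=E$. Thus $B(f,f)\geq0$ for polynomials, and by Lemma \ref{finite} for
all $f\in L^{p}$. If $B(f,f)=0$, the Cauchy--Schwarz inequality gives
$0=B(f,Y)=E_{j,k}\int\overline{f}\,Y\,d\mu$ for all $Y\in\mathcal{H}_{j,k}$ and
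all $j,k$. Hence $f=0$.

By Lemma \ref{eig}, the kernel
\[
\bigl((n-\alpha)w-\alpha\bigr)K=(n-2\alpha)K-(n-\alpha)(1-w)K
\]
has eigenvalues $(n-2\alpha)(1-\theta_{j,k})E_{j,k}$, where
\[
\theta_{j,k}=\frac{(\alpha-1)_{j}}{(\alpha)_{j}}\cdot\frac{n-\alpha}{n-\alpha+k}.
\]
The first factor is $1$ for $j=0$, and is
$1-\frac{j}{j+\alpha-1}\leq\frac{n}{n+1}$ for $j\geq1$. The second is $1$ for
$k=0$, and lies in $(0,\frac{n}{n+1}]$ for $k\geq1$. So $\theta_{0,0}=1$, while
$1-\theta_{j,k}\geq\frac{1}{n+1}$ for all other $(j,k)$. For a real polynomial
$f$ with components $f_{j,k}\in\mathcal{H}_{j,k}$, taking real parts gives
\[
D(f)=(n-2\alpha)\sum_{j,k}(1-\theta_{j,k})E_{j,k}\|f_{j,k}\|_{2}^{2}
\geq\frac{n-2\alpha}{n+1}\sum_{(j,k)\neq(0,0)}E_{j,k}\|f_{j,k}\|_{2}^{2}.
\]
This is \eqref{D} for polynomials. The general case follows, since both sides
of \eqref{D} are continuous on $L^{p}$ by Lemma \ref{finite}.
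\end{proof}

\begin{remark}
The inequality $D(f)\geq0$ is Theorem 5.1 of \cite{FL1}, and \eqref{D} with an
unspecified constant is stated as Theorem 3 of \cite{HW}. Lowering just one of
the two exponents is the counterpart, for kernels, of Yan's commutator identity
\cite{Y}. Up to normalization, the numbers in Lemma \ref{eig} are the
known spectra of CR intertwining operators, for which see the same paper.
\end{remark}

\section{Proof of the sharp inequality and the cases of equality}

Everything will follow from one estimate, in which $f$ is not assumed to be
extremal.

\begin{proposition}\label{main}
Suppose that $f\geq0$, $\|f\|_{p}=1$ and $f^{p}$ is centered. Then for
$0<\varepsilon\leq1/2$,
\begin{equation}\label{key}
B(f,f)-E\Bigl(\int f\,d\mu\Bigr)^{2}
\leq C\left(\frac{\Lambda-B(f,f)}{\varepsilon^{2}}+\varepsilon^{2}\right),
\end{equation}
where $C$ depends only on $m$ and $\lambda$.
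\end{proposition}

\begin{proof}
Let $\chi=(1+\varepsilon x)^{1/p}$. Since $f^{p}$ is centered,
$\|\chi f\|_{p}=1$, and so $B(\chi f,\chi f)\leq\Lambda$. By Taylor's formula
and \eqref{av},
\begin{align*}
\Av\chi(\xi)\chi(\eta)
&=1+\frac{\varepsilon^{2}}{2n}\left(\frac{\re w}{p^{2}}
+\frac{1}{p}\Bigl(\frac{1}{p}-1\Bigr)\right)+O(\varepsilon^{4})\\
&=1+\frac{\varepsilon^{2}}{2n^{2}p}\bigl((n-\alpha)\re w-\alpha\bigr)
+O(\varepsilon^{4}),
\end{align*}
uniformly on $\Sp\times\Sp$. Multiplying by $f(\xi)f(\eta)K\geq0$ and
integrating, we find
\[
\Lambda\geq\Av B(\chi f,\chi f)
\geq B(f,f)+\frac{\varepsilon^{2}}{2n^{2}p}D(f)-C\varepsilon^{4}\Lambda.
\]
Now apply \eqref{D} and Lemma \ref{finite}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sph}]
Since $\sigma(\Sp)=2\pi^{m+1}/m!$ and $2-2/p=\lambda/Q$, the inequality to be
proved reads $|B(f,g)|\leq E\|f\|_{p}\|g\|_{p}$ in terms of $\mu$. Put
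\[
f_{\zeta}=\phi_{\zeta}^{n-\alpha}\,f\circ\Phi_{\zeta}.
\]
The map $f\mapsto f_{\zeta}$ is an involution. It preserves $\|\cdot\|_{p}$
because $(n-\alpha)p=n$, and it preserves $B$ by \eqref{cov}.

\emph{The constant.} By Lemma \ref{center}, there are functions $f$ as in
Proposition \ref{main} with $B(f,f)$ arbitrarily close to $\Lambda$. They
satisfy $0\leq\int f\,d\mu\leq\|f\|_{p}=1$. For each fixed $\varepsilon$,
\eqref{key} therefore gives $\Lambda-E\leq C\varepsilon^{2}$. Hence
$\Lambda\leq E$, and $\Lambda=E$ because $B(1,1)=E$.

Now let $f,g$ be complex functions of norm one. After multiplying $g$ by a
unimodular constant, we may assume $B(f,g)\geq0$. Then
\begin{equation}\label{polar}
2B(f,g)+B(f-g,f-g)=B(f,f)+B(g,g)\leq B(|f|,|f|)+B(|g|,|g|)\leq2E.
\end{equation}
As $B(f-g,f-g)\geq0$, the inequality follows.

\emph{The cases of equality.} Suppose $B(f,g)=E$. By \eqref{polar} and
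Proposition \ref{gap}, we have $f=g$ and $B(f,f)=B(|f|,|f|)=E$. Since $K>0$,
this forces $\overline{f(\xi)}f(\eta)\geq0$ almost everywhere, so $f$ is a
constant multiple of $|f|$. Choose $\zeta$ so that $v=|f|_{\zeta}$ has $v^{p}$
centered. Since $B(v,v)=E=\Lambda$, \eqref{key} becomes
\[
E\left(1-\Bigl(\int v\,d\mu\Bigr)^{2}\right)\leq C\varepsilon^{2}.
\]
Letting $\varepsilon\to0$ gives $\int v\,d\mu=1=\|v\|_{p}$. By the equality case
of H\"older's inequality, $v=1$. Thus $|f|=1_{\zeta}=\phi_{\zeta}^{n-\alpha}$,
which is a multiple of $|1-\xi\cdot\overline{\zeta}|^{-(2Q-\lambda)/2}$.
Conversely, $\|1_{\zeta}\|_{p}=1$ and $B(1_{\zeta},1_{\zeta})=B(1,1)=E$ for
every $\zeta$ in the open ball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{heis}]
This is the usual change of variables \cite[Appendix A]{FL1}. For $u=(z,t)$ and
$h\geq0$ set
\[
A_{h}(u)=h+|z|^{2}-it,\qquad
\mathcal{C}_{h}(u)=\frac{\bigl(2z,\;2-A_{1+h}(u)\bigr)}{A_{1+h}(u)}.
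\]
The Cayley transform $\mathcal{C}_{0}$ is a diffeomorphism of $\mathbb{H}^{m}$
onto $\Sp$ minus a point. Its Jacobian with respect to $\sigma$ is
$J=2^{Q-1}|A_{1}|^{-Q}$. The map $(a,h)\mapsto\mathcal{C}_{h}(a)$ is a bijection
of $\mathbb{H}^{m}\times(0,\infty)$ onto the open ball. Multiplying out gives
\begin{equation}\label{cayley}
1-\mathcal{C}_{0}(u)\cdot\overline{\mathcal{C}_{h}(a)}
=\frac{2A_{h}(a^{-1}u)}{A_{1}(u)\,\overline{A_{1+h}(a)}}.
\end{equation}
The map $F\mapsto J^{1/p}F\circ\mathcal{C}_{0}$ is an isometry of
$L^{p}(\Sp,\sigma)$ onto $L^{p}(\mathbb{H}^{m})$. Take $h=0$ in \eqref{cayley}
and note that $|A_{0}(u)|=|u|^{2}$. The powers of $|A_{1}|$ cancel, and the
double integral on $\Sp$ equals
$2^{(Q-1)\lambda/Q-\lambda/2}=2^{m\lambda/Q}$ times the corresponding one on
$\mathbb{H}^{m}$. This gives the stated constant. For $\zeta=\mathcal{C}_{h}(a)$
with $h>0$, \eqref{cayley} shows that the isometry sends
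$|1-\xi\cdot\overline{\zeta}|^{-Q/p}$ to a multiple of
\[
|A_{h}(a^{-1}u)|^{-Q/p}=h^{-Q/p}H(\delta(a^{-1}u)),\qquad\delta=h^{-1/2}.
\]
So the two families of extremals correspond.
\end{proof}

\section{Further remarks}

Compactness of optimizing sequences up to symmetry is the first step in
\cite{FL1} and \cite{Y}. Here it comes out at the end. Let $f$ be as in
Proposition \ref{main}, and suppose that $d=E-B(f,f)$ lies in $(0,1/16]$. The
choice $\varepsilon=d^{1/4}$ in \eqref{key} gives
\[
1-\int f\,d\mu\leq C\sqrt{d}.
\]
Since $\|(1+f)/2\|_{p}\geq(1+\int f\,d\mu)/2$ and $L^{p}$ is uniformly convex,
every maximizing sequence of such functions converges to $1$ in $L^{p}$.

Proposition \ref{main} uses the complex structure only through Lemma
\ref{finite} and \eqref{D}. The same averaging is therefore available wherever
their analogues and a centering lemma hold. A natural case is Lieb's inequality
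on the round sphere \cite{L}, whose rearrangement-free proof in \cite{FL2} also
starts from a maximizer. We do not carry this out here.

Finally, our argument compares $f$ with the supremum $\Lambda$, so it says
nothing about other critical points. In particular, it does not address the
problem, posed in \cite{HW}, of classifying all positive solutions of the
Euler--Lagrange equation for general $\lambda$.

\begin{thebibliography}{AAR}

\bibitem[AAR]{AAR} G. E. Andrews, R. Askey and R. Roy, \emph{Special
Functions}, Cambridge University Press, 1999.

\bibitem[C]{C} J. S. Case, \emph{The Frank--Lieb approach to sharp Sobolev
inequalities}, arXiv:1910.14468.

\bibitem[CY]{CY} S.-Y. A. Chang and P. C. Yang, \emph{Prescribing Gaussian
curvature on $S^{2}$}, Acta Math. 159 (1987), 215--259.

\bibitem[FS]{FS} G. B. Folland and E. M. Stein, \emph{Estimates for the
$\overline{\partial}_{b}$ complex and analysis on the Heisenberg group}, Comm.
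Pure Appl. Math. 27 (1974), 429--522.

\bibitem[FL1]{FL1} R. L. Frank and E. H. Lieb, \emph{Sharp constants in several
inequalities on the Heisenberg group}, Ann. of Math. 176 (2012), 349--381.

\bibitem[FL2]{FL2} R. L. Frank and E. H. Lieb, \emph{A new, rearrangement-free
proof of the sharp Hardy--Littlewood--Sobolev inequality}, in: Spectral Theory,
Function Spaces and Inequalities, Springer Basel, 2012, 55--67.

\bibitem[HW]{HW} F. Hang and X. Wang, \emph{A simpler proof of Frank and Lieb's
sharp inequality on the Heisenberg group}, arXiv:2211.10301.

\bibitem[H]{H} J. Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de
membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A 270 (1970),
1645--1648.

\bibitem[JL1]{JL1} D. Jerison and J. M. Lee, \emph{The Yamabe problem on CR
manifolds}, J. Differential Geom. 25 (1987), 167--197.

\bibitem[JL2]{JL2} D. Jerison and J. M. Lee, \emph{Extremals for the Sobolev
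inequality on the Heisenberg group and the CR Yamabe problem}, J. Amer. Math.
Soc. 1 (1988), 1--13.

\bibitem[L]{L} E. H. Lieb, \emph{Sharp constants in the
Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. 118 (1983),
349--374.

\bibitem[LL]{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., American
Mathematical Society, 2001.

\bibitem[R]{R} W. Rudin, \emph{Function Theory in the Unit Ball of
$\mathbb{C}^{n}$}, Springer, 1980.

\bibitem[Y]{Y} Z. Yan, \emph{Improved Sobolev inequalities on CR sphere},
arXiv:2301.07170.

\end{thebibliography}
\end{document}
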